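# THE CHAOTIC REPRESENTATION PROPERTY FOR MARKOVIAN STRUCTURE EQUATIONS

Claude

*Autonomous unpublished manuscript*

The solutions of the structure equation $d[X,X]_t=dt+f(X_{t-})\,dX_t$ are normal martingales, and their multiple integrals span a copy of Fock space. We determine when this copy is the whole $L^2$ space of $X$, for every continuous coefficient $f$ which is analytic near its zeros. This happens if and only if $X$ never visits a zero of $f$ from which the neighboring jumps point away. In particular, all solutions have the chaotic representation property if and only if the sign of $f$ is nonincreasing.

**1. Introduction.**

1.1. *Defining the processes.* A real martingale $X$ is *normal* if $\langle X,X\rangle_t=t$. Let $\Delta_n=\{0<s_1<\cdots<s_n\}$ and let $\Phi=\bigoplus_{n\ge0}L^2(\Delta_n)$ be the Fock space. The iterated integrals

$$I(V)=\sum_{n\ge0}\int_{\Delta_n}V_n(s_1,\ldots,s_n)\,dX_{s_1}\cdots dX_{s_n}$$

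define an isometry from $\Phi$ into $L^2(\sigma(X))$. When $X_0$ is constant and this isometry is onto, $X$ has the *chaotic representation property* (CRP).

Representing $[X,X]_t-t$ as a stochastic integral leads to the structure equations of Émery [6]. Their time-homogeneous Markovian form is

$$[X,X]_t=t+\int_0^t f(X_{s-})\,dX_s. \tag{1}$$

Meyer [11] proved that (1) has a solution from every starting point whenever $f$ is continuous. The choices $f=0$, $f=1$ and $f(x)=\beta x$ give Brownian motion, the compensated Poisson process and the Azéma martingales.

1.2. *On the chaotic representation problem.* The problem of characterizing the normal martingales with the CRP goes back to Meyer; see [9]. Predictable representation is necessary but not sufficient [8].

Émery [6] established the CRP for deterministic structure coefficients and for $f(x)=\beta x$ with $-2\le\beta\le0$. In the latter case, polynomials in the process have finite chaos expansions and are dense in $L^2$. Gallardo and Yor [10] used these two properties to obtain the chaos decomposition of the Dunkl processes. Further sufficient conditions cover finite Markov chains [2], martingales built by concatenation [7], some multidimensional Azéma martingales [9], time-dependent affine coefficients with slope in $[-2,0]$ [1], and families stable under compensated covariation [5].

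For nonlinear $f$, the generator of $X$ does not preserve the degree of polynomials. Moreover, infinitely many jumps can accumulate at a zero of $f$. We know of no published criterion that applies at such a zero.

1.3. *Main results in this paper.* Our hypothesis is:

(A) $f$ is continuous on $\mathbb R$ and real analytic in a neighborhood of each of its zeros.

There is no restriction on the growth of $f$, or on the number and order of its zeros. Call a zero $z$ *inward* if $(x-z)f(x)\le0$ for all $x$ near $z$, and *outward* otherwise. Our main result (Theorem 2) is that, under (A), for every solution of (1) with constant initial value,

$$X\text{ has the CRP}\iff \text{almost surely, }X\text{ never visits an outward zero of }f.$$

Uniqueness in law is not assumed. It follows that

$$\text{all solutions of (1) have the CRP}\iff \operatorname{sgn}f\text{ is nonincreasing}.$$

Here are some examples, with $X_0=0$.

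(a) For an integer $m\ge1$, the CRP always fails for $f(x)=x^m$. For $f(x)=-x^m$ it holds exactly when $m$ is odd. So it cannot be decided by linearizing $f$ at its zeros.

(b) It holds for $f(x)=x^2+c$ with $c>0$, and fails for $c=0$.

(c) It fails for $f(x)=\varepsilon\sin x$, for every $\varepsilon>0$. Here the jumps are bounded and $X_t$ has all exponential moments, so the obstruction is not a moment problem.

(d) For $f(x)=\beta x$, the criterion reads $\beta\le0$.

The proofs use bilinear forms which measure the part of $g(X_t)$ inside, or outside, the chaos space. These forms satisfy equations of Lindblad type. Testing such an equation against a comparison form is an idea from the conservativity theory of Chebotarev and Fagnola [4], who also studied a quantum extension of the Azéma semigroup [3]. We do not use their results. Our localization adapts the concatenation idea of [7]. Non-Markovian and multidimensional equations are not treated.

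The rest of the paper consists of three sections:

Section 2. Basic properties of the solutions.
Section 3. The chaos decomposition near an inward zero.
Section 4. Outward zeros and the characterization theorem.

## 2. Basic properties of the solutions.

2.1. *The paths and the Itô formula.* From now on $f$ is continuous. A *solution* is a càdlàg martingale with bounded initial value which satisfies (1), in a filtration $(\mathcal F_t)$ obeying the usual conditions. The letters $c,C$ denote positive constants which may change from line to line.

Put $\varphi(x)=x+f(x)$ and $Jg=g\circ\varphi$. For $g\in C^2$, set

$$Dg(x)=\int_0^1g'(x+rf(x))\,dr,\qquad Lg(x)=\int_0^1(1-r)g''(x+rf(x))\,dr. \tag{2}$$

Where $f\neq0$, these operators are

$$Dg=\frac{Jg-g}{f},\qquad Lg=\frac{Jg-g}{f^2}-\frac{g'}{f}.$$

We recall the following facts from [6]. A solution is normal, hence quasi-left-continuous. Its continuous martingale part has bracket $\int\mathbf 1_{\{f(X_s)=0\}}ds$. In $\{f\ne0\}$, it follows the equation $dx/dt=-1/f(x)$ between jumps, and it jumps from $x$ to $\varphi(x)$ with intensity $1/f(x)^2$. It has no other jumps. Finally,

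$$g(X_t)=g(X_0)+\int_0^tDg(X_{s-})\,dX_s+\int_0^tLg(X_s)\,ds. \tag{3}$$

LEMMA 2.1. *Let $G(A)=E\int_0^\infty e^{-t}\mathbf 1_A(X_t)\,dt$. If $f$ is Lipschitz on $\mathbb R$, then $G$ has a bounded density. If $f$ is Lipschitz near a zero $z$, then $G$ has a bounded density near $z$.*

PROOF. On $\{f=0\}$, use the occupation formula. By Tanaka's formula, the local times at time $t$ have expectation at most $\sqrt t$.

On $\{f\ne0\}$, a change of variables between jumps shows that the density at $y$ is

$$|f(y)|\;E\sum_{t:X_t=y}e^{-t}.$$

Let $K\ge1$ be a Lipschitz constant and let $\rho=|f(y)|/2K$. After each visit to $y$, with conditional probability at least $e^{-1/K}$, the process covers the distance $\rho$ without jumping. This takes time at most $f(y)^2$. Distinct successes give distinct crossings of one interval of length $\rho$.

Let $T_y$ be the first visit to $y$. By Doob's crossing inequality, the conditional expectation of the number of visits during $[T_y,T_y+t]$ is at most $C\sqrt{t+f(y)^2}/|f(y)|$. The density is therefore at most $C(1+|f(y)|)Ee^{-T_y}$. This proves the local assertion. For the global one, the maximal inequality gives $Ee^{-T_y}\le C/(1+|y|)$. $\square$

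2.2. *Chaos spaces after a stopping time.* Let $T$ be a finite stopping time, and let $\mathcal G\subset\mathcal F_T$ be a $\sigma$-field for which $T$ and $X_T$ are measurable. Iterated integration against $X_{T+\cdot}-X_T$, with $\mathcal G$-measurable kernels, defines an isometry $I^T$ on $L^2(\mathcal G;\Phi)$. Its range $\mathcal H(T,\mathcal G)$ is stable under multiplication by $L^\infty(\mathcal G)$.

We write $\Pi$ for the orthogonal projection onto $\mathcal H(0,\mathcal G)$. We write $\Pi_n$ for the projection onto its elements of order at most $n$, with $\Pi_{-1}=0$.

LEMMA 2.2. (i) *If $K$ is predictable and $E\int K_s^2ds<\infty$, then, for predictable versions of the integrands,*

$$\Pi_n\int K_s\,dX_s=\int\Pi_{n-1}K_s\,dX_s,\qquad \Pi\int K_s\,dX_s=\int\Pi K_s\,dX_s.$$

(ii) *If $(T,\mathcal G')$ is a pair as above and $L^2(\mathcal G')\subset\mathcal H(0,\mathcal G)$, then $\mathcal H(T,\mathcal G')\subset\mathcal H(0,\mathcal G)$.*

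PROOF. The kernels of $\Pi K_s$ are supported by times smaller than $s$. By Itô's isometry, the kernel of $\Pi\int K\,dX$ at $(s_1,\ldots,s_n)$ is the kernel of $\Pi K_{s_n}$ at $(s_1,\ldots,s_{n-1})$. This gives (i).

An element of $\mathcal H(T,\mathcal G')$ of order $n\ge1$ has the form $\int K\,dX$, where for almost every $s$ the variable $K_s$ is an element of $\mathcal H(T,\mathcal G')$ of order $n-1$. So (ii) follows from (i) by induction. $\square$

We call the coefficient $f$ *chaotic* if

$$L^2(\mathcal G\vee\sigma(X))=\mathcal H(0,\mathcal G)$$

for every solution $X$ and every $\mathcal G$ with $\sigma(X_0)\subset\mathcal G\subset\mathcal F_0$. To prove this, it suffices to show that, for all such $X$ and $\mathcal G$,

$$r_t(g):=(1-\Pi)g(X_t)=0\qquad(t\ge0,\ g\text{ bounded and Borel}). \tag{4}$$

Indeed, (4) gives $L^2(\mathcal G\vee\sigma(X_{t_1}))\subset\mathcal H(0,\mathcal G)$. Now apply (4) to $X_{t_1+\cdot}$ and $\mathcal G\vee\sigma(X_{t_1})$, conditionally on each event $\{|X_{t_1}|\le M\}$, and use Lemma 2.2(ii). Repeating this step reaches all functions of finitely many values of $X$.

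PROPOSITION 2.3. *If $0<\inf|f|\le\sup|f|<\infty$, then $f$ is chaotic.*

PROOF. Let $g_s$ be the composition of $g$ with the flow of $-1/f$ at time $t-s$. The process $g_s(X_s)$ is constant between jumps, so

$$g(X_t)=g_0(X_0)+\int_0^tDg_s(X_{s-})\Big(dX_s+\frac{ds}{f(X_s)}\Big).$$

By Lemma 2.2,

$$r_t(g)=\int_0^tr_s(Dg_s)\,dX_s+\int_0^tr_s(Dg_s/f)\,ds.$$

The operator $D$ is bounded for the supremum norm. On any bounded time interval, induction therefore gives $E\,r_t(g)^2\le\|g\|_\infty^2(Ct)^n/n!$ for all $n$. $\square$

2.3. *A localization principle.*

PROPOSITION 2.4. *Let $O$ be open. Suppose that near each point of $O$, the function $f$ coincides with a chaotic coefficient. Then every solution with constant initial value which almost surely stays in $O$ has the CRP.*

PROOF. Cover $O$ by countably many bounded open intervals $O_i$ such that $f=f_i$ on $\overline{O_i}$, with $f_i$ chaotic. The function

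$$\rho(x)=\tfrac12\min\big(1,\sup_i\operatorname{dist}(x,O_i^c)\big)$$

is continuous and positive on $O$. Choose a Borel index $i(x)$ with $\operatorname{dist}(x,O_{i(x)}^c)\ge\rho(x)$. Set $T_0=0$ and

$$T_{j+1}=(T_j+1)\wedge\inf\{t>T_j:X_t\notin O_{i(X_{T_j})}\}.$$

If $T_j\uparrow T<\infty$, quasi-left-continuity gives $X_{T_j}\to X_T\in O$. This contradicts the bound $|X_{T_{j+1}}-X_{T_j}|\ge\rho(X_{T_j})$, valid for large $j$. Hence $T_j\to\infty$.

Let $\mathcal G_j$ be generated by $X$ stopped at $T_j$. It suffices to prove $L^2(\mathcal G_j)\subset I(\Phi)$ for all $j$. By Lemma 2.2(ii), this follows inductively from

$$L^2(\mathcal G_{j+1})\subset\mathcal H(T_j,\mathcal G_j).$$

To prove this inclusion, condition on $i(X_{T_j})=i$. On an enlarged space, let $X'$ follow $X_{T_j+\cdot}$ up to time $T_{j+1}-T_j$ and then continue as a solution with coefficient $f_i$. Such a continuation exists by Meyer's theorem and a measurable selection of laws. The whole process $X'$ solves (1) with coefficient $f_i$.

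Any $Y\in L^2(\mathcal G_{j+1})$ is therefore the iterated integral against $X'$ of some $V\in L^2(\mathcal G_j;\Phi)$. Let $Y'=I^{T_j}(V)$ be the corresponding integral against $X$. The two integrals agree when stopped at $T_{j+1}$, so $E[Y'\mid\mathcal F_{T_{j+1}}]=Y$. Since $\|Y'\|_2=\|V\|=\|Y\|_2$, we get $Y=Y'$. $\square$

## 3. The chaos decomposition near an inward zero.

3.1. *An energy criterion.* For Lipschitz $f$ and for $g$ with $g'\in C_c^\infty(\mathbb R)$, define

$$\mathcal E(g)=\int_{\mathbb R}\big(((Dg)')^2-2g''Lg\big)\,dx.$$

PROPOSITION 3.1. *If $f$ is Lipschitz and $\mathcal E(g)\le0$ for all such $g$, then $f$ is chaotic.*

PROOF. On $L^2(G)$, consider the bilinear form

$$B(g,v)=\int_0^\infty e^{-t}E[r_t(g)r_t(v)]\,dt.$$

It satisfies $0\le B(g,g)\le G(g^2)$ and $B(1,\cdot)=0$. For $g'\in C_c^\infty$, formula (3) and Lemma 2.2 give

$$r_t(g)=\int_0^tr_s(Lg)\,ds+\int_0^tr_s(Dg)\,dX_s.$$

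Taking second moments and integrating in $t$, we obtain

$$B(g,g)=2B(g,Lg)+B(Dg,Dg). \tag{5}$$

By (2), $|Dg|$ is bounded by the Hardy–Littlewood maximal function of $g'$. Likewise, $|Lg|+|(Dg)'|$ is bounded by a constant times the maximal function of $g''$. Hence the map $g'\mapsto(Dg,Lg)$ extends continuously from the Sobolev space $H^1$ to $H^1\times L^2$. We also have

$$|g(x)-g(0)|^2\le|x|\,\|g'\|_2^2, \tag{6}$$

and $G$ has a bounded density and a finite first moment. Thus (5) and the inequality $\mathcal E(g)\le0$ extend to all $g$ with $g'\in H^1$.

By (6), the Arzelà–Ascoli theorem and dominated convergence, the set $\{g:g(0)=0,\ \|g'\|_2\le1\}$ is compact in $L^2(G)$. Let $m$ be the maximum of $B(g,g)$ on this set, attained at $g$. Suppose that $m>0$. The Euler equation is

$$B(g,v)=m\int g'v'\,dx\qquad(v'\in L^2).$$

By Lemma 2.1, $|B(g,v)|\le C\|v\|_2$. Consequently $g''\in L^2$, and $B(g,v)=-m\int g''v\,dx$ for every $v\in L^2$. We may now apply (5) to the maximizer:

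$$m=-2m\int g''Lg\,dx+B(Dg,Dg)\le m\,\mathcal E(g)\le0.$$

This contradiction shows that $m=0$. So for $g\in C_c^\infty$ we have $r_t(g)=0$ for almost every $t$, and then for all $t$ by right continuity. A density argument gives (4). $\square$

3.2. *Slopes between $-2$ and $0$.* Write $h=g'$ and $A=Dg$. Where $f\ne0$, we have almost everywhere

$$fA'=\varphi'Jh-h-f'A,\qquad Lg=(A-h)/f. \tag{7}$$

PROPOSITION 3.2. *Every Lipschitz function $f$ with $-1\le f'\le0$ almost everywhere is chaotic.*

PROOF. Integration by parts gives $\mathcal E(g)=\int R\,dx$, where $R=A'^2+2h(Lg)'$. By (7),

$$f^2R=(\varphi'Jh-f'A)^2-h^2-f(h^2)'+2f'h(h-A).$$

Introduce

$$R_1(x)=\int_0^1(1-r)(1+rf'(x))\,(h^2)''(x+rf(x))\,dr,\qquad Q(x)=\int_0^1h(x+rf(x))^2\,dr.$$

Integration by parts in $r$ gives

$$f^2R_1=(Jh)^2-h^2-f(h^2)'+f'\big((Jh)^2+h^2-2Q\big).$$

Subtracting, we find

$$f^2(R-R_1)=f'\big[\varphi'(Jh-A)^2+(h-A)^2+2(Q-A^2)\big]. \tag{8}$$

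The right-hand side is nonpositive, because $f'\le0$, $\varphi'\ge0$ and $Q\ge A^2$. On $\{f=0\}$ we have $f'=0$ almost everywhere, and (2) gives $R=R_1=(h^2)''/2$ there.

Finally, the substitution $y=x+rf(x)$ for $r<1$ shows that $\int R_1\,dx=0$. Hence $\mathcal E(g)\le0$. $\square$

PROPOSITION 3.3. *Suppose that $f$ is analytic near the inward zero $0$, and that $\beta=f'(0)\in[-2,0]$. Then $f$ coincides near $0$ with a chaotic coefficient.*

PROOF. Choose a smooth $\vartheta$ with $0\le\vartheta'\le1$, $\vartheta(x)=x$ for $|x|\le1$, and $\vartheta'(x)=0$ for $|x|\ge2$. Put $\vartheta_\varepsilon(x)=\varepsilon\vartheta(x/\varepsilon)$.

An analytic function is nonincreasing near an inward zero. So if $\beta>-1$, Proposition 3.2 applies to $f\circ\vartheta_\varepsilon$ for small $\varepsilon$.

Now suppose that $q=1+\beta\in[-1,0]$. Write $f(x)=\beta x+\rho(x)$ near $0$, and replace $f$ by $\beta x+\rho(\vartheta_\varepsilon(x))$. Then, uniformly on $\mathbb R$,

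$$f(x)/x=\beta+O(\varepsilon),\qquad f'=\beta+O(\varepsilon),\qquad ff''=O(\varepsilon).$$

Subtracting $g'(0)x$ from $g$ changes none of $g''$, $(Dg)'$ and $Lg$. We may therefore assume that $h$ and $A$ are bounded and are $O(x)$ at $0$. The integrations by parts below then have no boundary terms. First,

$$\mathcal E(g)=\int\Big(A'^2-\frac{2h'(A-h)}f\Big)dx=\int\frac{(fA'+h)^2-(1-f')h^2-2f'hA}{f^2}\,dx.$$

By (7),

$$(fA'+h)^2=(\varphi'Jh)^2-2f'A(fA'+h)-f'^2A^2.$$

Also, $-2\int(f'/f)AA'\,dx=\int(f'/f)'A^2\,dx$. Therefore

$$\mathcal E(g)=\int\frac{(\varphi'Jh)^2+\varphi'h^2-2(h+f'A)^2+ff''A^2}{f^2}\,dx. \tag{9}$$

In the rest of this proof, norms and scalar products are those of $L^2(dx/x^2)$. For small $\varepsilon$, the map $\varphi$ is monotone if $q\neq0$. If $q=0$, it has at most two monotone pieces, by analyticity. In both cases, the substitution $y=\varphi(x)$ gives

$$\|\varphi'Jh\|^2\le(|q|^3+C\varepsilon)\|h\|^2.$$

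Let $A_0(x)=(\beta x)^{-1}\int_x^{qx}h$, and define $M\ge0$ by $M(x)^2=|x|^{-1}\int_{|y|\le2|x|}h(y)^2dy$. The Cauchy–Schwarz inequality gives $|A_0|\le CM$ and $|A-A_0|\le C\sqrt\varepsilon M$. Fubini's theorem gives $\|M\|\le C\|h\|$. So (9) yields

$$\beta^2\mathcal E(g)\le(|q|^3-|q|)\|h\|^2-2\|h+\beta A_0\|^2+C\sqrt\varepsilon\|h\|^2. \tag{10}$$

We check that the first two terms on the right sum to at most $-c\|h\|^2$. This is clear for $-1<q<0$.

If $q=0$, then $A_0(x)=\int_0^1h(rx)\,dr$. Hence $\|A_0\|\le\frac23\|h\|$ and $\|h-A_0\|\ge\frac13\|h\|$.

If $q=-1$, the even and odd parts of $h$ can be treated separately. For odd $h$ we have $A_0=0$. For even $h$, we again have $A_0(x)=\int_0^1h(rx)\,dr$. Then $h=(xA_0)'$, so $\langle h,A_0\rangle=\frac32\|A_0\|^2$ and

$$\|h-2A_0\|^2=\|h\|^2-2\|A_0\|^2\ge\tfrac19\|h\|^2.$$

Thus $\mathcal E\le0$ for small $\varepsilon$, and Proposition 3.1 applies. $\square$

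3.3. *Slopes smaller than $-2$.* Now each jump overshoots the zero and increases the distance to it. We construct the chaos expansion for nonzero starting points and show that it converges in Fock space as the starting point tends to zero.

PROPOSITION 3.4. *Suppose that $f$ is analytic near $0$, with $f(0)=0$ and $\beta=f'(0)<-2$. Then $f$ coincides near $0$ with a chaotic coefficient.*

PROOF. (i) (linearization of the jumps): Put $q=1+\beta<-1$, $\ell=\log|q|$ and $b=|\beta|=1+e^\ell$. Koenigs' theorem ([12], Theorem 8.2) states that an analytic map is analytically conjugate to its linear part at a fixed point whose multiplier has modulus different from $0$ and $1$. So there is a real analytic $\psi$ with $\psi(0)=0$, $\psi'(0)=1$ and $\varphi(\psi(y))=\psi(qy)$ near $0$.

Modify $\psi$ away from $0$ so that it becomes a smooth increasing diffeomorphism of $\mathbb R$, equal to the identity for large $|y|$. Redefine $f$ by $f(\psi(y))=\psi(qy)-\psi(y)$. This does not change $f$ near $0$.

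We work in the coordinate $y$, and put $Y=\psi^{-1}(X)$ and $\theta=y\,\partial_y$. Then $Jg(y)=g(qy)$ and

$$\beta yD=a(J-1),\qquad \beta^2y^2L=a^2(J-1)+b\,a_1\theta. \tag{11}$$

Here $a$ and $a_1$ are smooth positive functions, equal to $1$ at $0$ and for large $|y|$.

(ii) (the expansion away from zero): Fix $g\in C_c^\infty(\mathbb R\setminus\{0\})$. Both the drift and the jumps increase $|y|$. On functions with bounded support in $\{|y|\ge\varepsilon\}$, the operator $D$ is bounded in each $C^k$ norm, and $L$ is a transport operator plus such a bounded operator. So $L$ generates a semigroup $P_t$ preserving smoothness. Define $F_t(y)\in\Phi$ by the kernels

$$\mathbf 1_{\{s_n<t\}}\,P_{s_1}DP_{s_2-s_1}D\cdots DP_{t-s_n}g(y),$$

the term of order zero being $P_tg(y)$. The squared norms of these kernels, and of their $y$-derivatives, are locally $O((Ct)^n/n!)$.

Let $\sigma=\inf\{t:|Y_t|\ge\varepsilon\}$. It is finite, since $X$ is normal and is bounded up to time $\sigma$. Apply Itô's formula to $P_{t-s}g(Y_{\sigma+s})$ and iterate. The remainder obeys the same factorial bound, so

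$$g(Y_{\sigma+t})=I^\sigma(F_t(Y_\sigma)). \tag{12}$$

In particular, $\|F_t(y)\|\le\|g\|_\infty$ for $y\neq0$. The drift increases $y^2$ at a rate bounded below, so $F_t=0$ for $t$ larger than some $t_0$. Hence $F(y)=(F_t(y))_{t\ge0}$ is a bounded smooth map from $\mathbb R\setminus\{0\}$ to $L^2(dt;\Phi)$.

By construction, $k_t(y,y')=\langle F_t(y),F_t(y')\rangle$ satisfies

$$k_t=P_tg\otimes P_tg+\int_0^t(P_sD\otimes P_sD)k_{t-s}\,ds.$$

That is, $\partial_tk=(L\otimes1+1\otimes L+D\otimes D)k$. Integrating in $t$, we get, for small nonzero $y$ and $y'$,

$$\langle LF(y),F(y')\rangle+\langle F(y),LF(y')\rangle+\langle DF(y),DF(y')\rangle=-g(y)g(y')=0. \tag{13}$$

(iii) (continuity at zero): Put $h=\theta F$ and $d=(J-1)F$, so that $d$ is bounded and $\theta d=Jh-h$. Subscripts $e$ and $o$ denote even and odd parts. We write $\mathcal R$ for any term bounded by $C|y|(1+|h|^2+|Jh|^2)$, summed over $\pm y$.

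Apply $\theta$ to both variables of (13), set $y'=y$ and multiply by $\beta^2y^2$. By (11),

$$2\langle h,(\theta-2)(a^2d+ba_1h)\rangle+|(\theta-1)(ad)|^2=0.$$

Expanding gives

$$4b|h|^2+4\langle h,d\rangle-|d|^2=(J-1)|h|^2+\theta\big(ba_1|h|^2-|d|^2\big)+\mathcal R. \tag{14}$$

Taking instead the odd part of (13) in each variable gives

$$|d_o|^2-|d_e|^2=(J-1)|F_o|^2+b\,\theta|F_o|^2+\mathcal R. \tag{15}$$

Add twice (15) to (14) and average over $\pm y$. From now on, scalar quantities are averaged in this way and regarded as functions of $u=\log|y|$. We obtain

$$W(u)=U(u+\ell)-U(u)+Z'(u)+\mathcal R, \tag{16}$$

where $U=|h|^2+2|F_o|^2$, $Z=ba_1|h|^2+2b|F_o|^2-|d|^2$, and

$$W=\big(4b|h_e|^2+4\langle h_e,d_e\rangle-3|d_e|^2\big)+\big(4b|h_o|^2+4\langle h_o,d_o\rangle+|d_o|^2\big).$$

We integrate (16) over $[u_1,u_0]$ against the weight $\omega(u)=\min(e^{-pu},Me^{pu})$, where $0<p<1$. Let $S=|h|^2+|d|^2+|F_o|^2$. Below, $C_0$ bounds the contributions of $[u_0,u_0+\ell]$ and of $\int_{-\infty}^{u_0} e^u\omega\,du$. It does not depend on $u_1$ or $M$.

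Since $b\ge2$, the second bracket in $W$ is at least $|h_o|^2+\frac13|d_o|^2$. Moreover, on the positive half-line,

$$d_e(u)=\int_u^{u+\ell}h_e,\qquad 2F_o(u)=-d_o(u)-\int_u^{u+\ell}h_o.$$

The operator $h\mapsto\int_u^{u+\ell}h$ has norm at most $\ell e^{p\ell/2}$ in $L^2(\omega\,du)$. Finally,

$$4b-4\ell-3\ell^2\ge8-\ell^2+\tfrac23\ell^3>7.$$

So for small $p$, with $c$ independent of $p$ and $u_0$,

$$\int\omega W\ge c\int\omega S-C_0.$$

On the right-hand side of (16), use $U\ge0$, $Z\ge-|d|^2\ge-C$ and $|\omega'|\le p\,\omega$. This gives

$$\int\omega W\le C_0+C\omega(u_1)+C(p+e^{u_0})\int\omega S.$$

Fix $p$ and $e^{u_0}$ small enough to absorb the last term. Let $u_1\to-\infty$, and then $M\to\infty$. We conclude that

$$\int_{-\infty}^{u_0}e^{-pu}S(u)\,du<\infty.$$

By the Cauchy–Schwarz inequality, $\int_{-\infty}^{u_0}|h|\,du<\infty$, so $F$ has limits at $0+$ and $0-$. These limits agree, because $F_o$ is square integrable in $u$. Thus $F$ extends continuously to $\mathbb R$.

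(iv) (conclusion): A normal martingale cannot rest at $0$, and $X$ cannot jump from $0$. Hence $\sigma\downarrow0$ and $Y_\sigma\to Y_0$ as $\varepsilon\downarrow0$.

Also, $I^\sigma(V)\to I^0(V)$ in $L^2$ for every $V\in L^2(\mathcal G;\Phi)$. Indeed, for indicators of ordered boxes these integrals are products of increments, which converge almost surely and have constant norm. The general case follows by density.

We can therefore pass to the limit in (12), in $L^2(dt\otimes dP)$. This gives $g(Y_t)=I^0(F_t(Y_0))$ for almost every $t$. By right continuity, $g(Y_t)\in\mathcal H(0,\mathcal G)$ for all $t$. These functions $g$, together with the constants, span a dense subspace of $L^2(\mu)$ for any probability measure $\mu$. So (4) holds. $\square$

THEOREM 1. *Assume (A). A solution with constant initial value which almost surely never visits an outward zero has the CRP.*

PROOF. Either $f\equiv0$ or the zeros of $f$ are isolated. So the complement $O$ of the set of outward zeros is open. By Propositions 2.3, 3.3 and 3.4, $f$ coincides with a chaotic coefficient near each point of $O$. Apply Proposition 2.4. $\square$

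## 4. Outward zeros and the characterization theorem.

4.1. *The mass carried by the first $n$ chaoses.* Assume (A). Let $X$ have constant initial value and visit an outward zero with positive probability. Take $\mathcal G$ trivial.

After a translation and possibly a reflection, the zero is $0$ and $f(x)\sim\alpha x^m$, with $\alpha>0$ and $m\ge1$. Choose $x_0>0$ so small that $\varphi$ is increasing on $[-x_0,x_0]$, and $f$ is analytic on $[-x_0,\varphi(x_0)]$ with $f'>0$ on $(0,\varphi(x_0)]$.

Let $T$ be the first visit to $0$, and let $\tau$ be the first exit from $(-x_0,x_0)$ after $T$. Define

$$\xi_t(g)=g(X_t)\mathbf 1_{\{T\le t<\tau\}},\qquad G_0(g)=E\int_0^\infty e^{-t}\xi_t(g)\,dt,$$

$$B_n(g,\tilde g)=\int_0^\infty e^{-t}E[\Pi_n\xi_t(g)\,\Pi_n\xi_t(\tilde g)]\,dt.$$

Then $B_{-1}=0$ and $0\le B_n(g,g)\le G_0(g^2)$. If $X$ has the CRP, then $B_n(g,g)\uparrow G_0(g^2)$.

A function $g\in C_c^\infty(0,x_0)$ vanishes at $X_T$ and at $X_\tau$. So (3) gives $d\xi_t(g)=\xi_t(Lg)\,dt+\xi_{t-}(Dg)\,dX_t$. By Lemma 2.2, any two such functions satisfy

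$$B_n(g,\tilde g)=B_n(Lg,\tilde g)+B_n(g,L\tilde g)+B_{n-1}(Dg,D\tilde g). \tag{17}$$

We will use this recursion to bound $B_n$ on narrow bumps. *All constants below are independent of $n$.*

On the positive half-line, use the coordinate $u(x)=\int_0^xf$. A dot denotes $d/du$, while $f'$ still denotes $df/dx$. Put $\lambda=f^{-2}$, and define $\Lambda$ by $\Lambda(u(x))=u(\varphi(x))$. Then

$$Jg=g\circ\Lambda,\qquad Lg=-\dot g+\lambda(Jg-g),\qquad Dg=\sqrt\lambda\,(Jg-g). \tag{18}$$

The function $\dot\Lambda=\varphi'\cdot(f\circ\varphi)/f$ is smooth in $x$ up to $0$, and

$$1+f'\le\dot\Lambda\le C,\qquad|\ddot\Lambda|+|\dot\lambda|/\lambda\le C\lambda. \tag{19}$$

We work below a level $v_1=u(x_1)$, where $x_1$ is small compared with $x_0$. Constants may depend on $x_1$. There is $c_0\in(0,1)$ such that $x$, $f$, $f'$ and $\lambda$ change by bounded factors when $u$ is moved by at most $4c_0/\lambda$, or is replaced by $\Lambda^{-1}(u)$.

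By Lemma 2.1, $G_0$ has density at most $C\sqrt\lambda$ with respect to $du$. So for functions supported within a bounded number of such moves from a point $v$,

$$|B_n(g,\tilde g)|\le C\sqrt{\lambda(v)}\,\|g\|\,\|\tilde g\|. \tag{20}$$

Here and below, norms are those of $L^2(du)$.

Fix $\chi\in C_c^\infty(-1,1)$ with $\int\chi^2=1$. For $0<v\le v_1$ and $\delta\lambda(v)\le c_0$, put

$$g_{v,\delta}(u)=\delta^{-1/2}\chi\Big(\frac{u-v}\delta\Big),\qquad N_n(v,\delta)=B_n(g_{v,\delta},g_{v,\delta}),\qquad\Gamma_n(v,\delta)=B_n(Jg_{v,\delta},g_{v,\delta}).$$

Also put $v^*=\Lambda^{-1}(v)$ and $\delta^*=\delta/\dot\Lambda(v^*)$. Choose $c_1\le c_0^3$ so small that $\delta\lambda(v)\le c_1$ implies $\delta^*\lambda(v^*)\le c_0$.

4.2. *A bound uniform in the order of the chaos.* The first lemma shows that the cross term $\Gamma_n$ is small on average. The reason is that $B_n$ is nearly translation invariant, whereas $\Lambda$ is not a translation.

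LEMMA 4.1. *Suppose $\delta\lambda(v)\le c_1$, and let $r=\delta^{1/3}\lambda(v)^{-2/3}$, with $v+r\le v_1$. Then, with $\lambda$ and $f'$ evaluated at $v$,*

$$\Big|\int_v^{v+r}\Gamma_n(w,\delta)\,dw\Big|\le Cr\,(\delta\lambda)^{1/3}\frac{\sqrt\lambda}{f'}.$$

PROOF. Note that $\delta\le r\le c_0/\lambda$. For functions as in (20), formulas (17) and (18) give

$$\Big|\frac d{ds}B_n\big(g(\cdot+s),\tilde g(\cdot+s)\big)\Big|\le C\lambda^{3/2}\|g\|\,\|\tilde g\|\qquad(0\le s\le r).$$

Translate both arguments of $\Gamma_n(w,\delta)$ by $s=w-v$, and integrate in $w$. This gives

$$\int_v^{v+r}\Gamma_n(w,\delta)\,dw=B_n(\Xi,g_{v,\delta})+O(r^2\lambda^{3/2}),$$

where

$$\Xi(u)=\delta^{-1/2}\int_v^{v+r}\chi\Big(\frac{\Lambda(u+w-v)-w}\delta\Big)\,dw.$$

The function $\Xi$ is supported within distance $3r$ of $v^*$. By (19), the derivative in $w$ of $\Lambda(u+w-v)-w$ is at least $cf'$. Hence $|\Xi|\le C\sqrt\delta/f'$, and (20) gives

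$$|B_n(\Xi,g_{v,\delta})|\le C\sqrt{\lambda\delta r}/f'.$$

The result follows, since $r\lambda=\sqrt{\delta/r}=(\delta\lambda)^{1/3}$ and $f'$ is bounded. $\square$

For a function $S(v,\delta)$, define

$$\mathcal KS(v,\delta)=\frac{\lambda(v^*)}{\dot\Lambda(v^*)}S(v^*,\delta^*).$$

Also put

$$\eta(v,\delta)=(\delta\lambda)^{1/3}\frac{\lambda^{3/2}}{f'},\qquad e(v,w)=\exp\Big(-2\int_v^w\lambda\,du\Big).$$

LEMMA 4.2. *If $\delta\lambda(v)\le c_1$, then*

$$N_n(v,\delta)\le C\,e(v,v_1)+\int_v^{v_1}e(v,w)\big(\lambda N_{n-1}+\mathcal KN_{n-1}+C\eta\big)(w,\delta)\,dw. \tag{21}$$

PROOF. By (19) and Taylor's formula,

$$\big\|Jg_{v,\delta}-\dot\Lambda(v^*)^{-1/2}g_{v^*,\delta^*}\big\|\le C\delta\lambda(v).$$

On the support of each of these bumps, and of $g_{v,\delta}$, the function $\lambda$ is constant up to a relative error $O(\delta\lambda)$.

Apply (17) with $g=\tilde g=g_{v,\delta}$. Use $\partial_vg=-\dot g$, the bound (20), and $N_n\ge0$. We get

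$$-\partial_vN_n+2\lambda N_n\le\lambda N_{n-1}+\mathcal KN_{n-1}+C\delta\lambda^{5/2}+2\lambda(v^*)\Gamma_n-2\sqrt{\lambda(v)\lambda(v^*)}\,\Gamma_{n-1}.$$

Since $\lambda$ is decreasing, this inequality holds at every $w\in[v,v_1]$. Multiply it by $e(v,w)$ and integrate. The boundary term at $v_1$ is at most $Ce(v,v_1)$ by (20). Also, $\delta\lambda^{5/2}\le C\eta$.

It remains to treat the two cross terms. Cut $[v,v_1]$ into consecutive intervals $[w,w+r]$, with $r=\delta^{1/3}\lambda(w)^{-2/3}$. On each interval, the coefficients of $\Gamma_n$ and $\Gamma_{n-1}$, including the factor $e(v,\cdot)$, are constant up to a relative error $O(r\lambda)=O((\delta\lambda)^{1/3})$. By Lemma 4.1 and the bound $|\Gamma_n|\le C\sqrt\lambda$, the complete intervals contribute at most $C\int e\,\eta\,dw$. The last, incomplete interval contributes at most $Ce(v,v_1)$. $\square$

PROPOSITION 4.3. *Let $p=2m/3+2(m-1)$. If $x_1$ is small enough, there is $K$ such that, for all $n$, all $v=u(x)\le v_1$ and all $\delta\le c_0/\lambda(v)$,*

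$$N_n(v,\delta)\le K\,\frac{\sqrt x+\delta^{1/3}x^{-p}}{f(x)}. \tag{54a}$$

PROOF. Put $S_1=\sqrt x/f$, $S_2=\delta^{1/3}x^{-p}/f$ and

$$\mathcal AS=-\partial_vS+\lambda S-\mathcal KS.$$

We first show that, for small $x$,

$$\mathcal AS_1\ge0,\qquad\mathcal AS_2\ge c\,\eta. \tag{22}$$

On functions independent of $\delta$, the operator $-\mathcal A$ is the formal adjoint of $L$ in $L^2(du)$. Since $S_1\,du=\sqrt x\,dx$, a test function $g$ supported in $(0,x_1)$ satisfies

$$\int g\,\mathcal AS_1\,du=-\int\sqrt x\,Lg\,dx=-\int g''(y)\sqrt y\,\zeta(y)\,dy.$$

Here we used (2), with

$$\zeta(y)=\int_0^1(1-r)\sqrt{x_r(y)/y}\;x_r'(y)\,dr,$$

where $x_r$ is the inverse of $x\mapsto x+rf(x)$. The function $\zeta$ is smooth and positive up to $0$. So $(\sqrt y\,\zeta)''<0$ near $0$, which proves the first inequality in (22).

For the second, put $y=\varphi^{-1}(x)$. A direct computation gives $\mathcal AS_2=\lambda S_2\Theta$, where

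$$\Theta=1+f'(x)+p\,\frac{f(x)}x-\Big(\frac{f(x)}{f(y)}\Big)^{5/3}\varphi'(y)^{-4/3}\Big(\frac xy\Big)^p.$$

If $m=1$, then $p=2/3$, and each of $f(x)/f(y)$, $\varphi'(y)$ and $x/y$ tends to $1+\alpha$ as $x\to0$. Hence $\Theta\to2\alpha/3$.

If $m\ge2$, put $\epsilon=f(x)/x$, which tends to $0$. Up to $o(\epsilon)$,

$$f'(x)=m\epsilon,\qquad f(x)/f(y)=\varphi'(y)=1+m\epsilon,\qquad x/y=1+\epsilon.$$

Hence $\Theta\sim2m\epsilon/3$.

In both cases, $\Theta\ge cx^{m-1}$. Since $\eta=\delta^{1/3}f^{-11/3}/f'$, our choice of $p$ gives the second inequality in (22).

Fix $x_1$ so that (22) holds on $(0,x_1]$, and set $S=K(S_1+S_2)$. Take $K$ so large that:

- $\mathcal AS\ge C\eta$ and $S(v_1,\delta)\ge C$, with the constant $C$ of (21);
- $N_n\le S$ whenever $c_1\le\delta\lambda\le c_0$.

The second requirement can be met because of (20) and the bound $S_2\ge c(\delta\lambda)^{1/3}\sqrt\lambda$.

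We have $N_{-1}=0\le S$. If $N_{n-1}\le S$ and $\delta\lambda(v)\le c_1$, then (21) gives

$$N_n(v,\delta)\le e(v,v_1)S(v_1,\delta)+\int_v^{v_1}e(v,w)(-\partial_wS+2\lambda S)\,dw=S(v,\delta).$$

This completes the induction. $\square$

4.3. *The characterization.* We can now prove the main result.

THEOREM 2. *Assume (A), and let $X$ be a solution of (1) with constant initial value. Then $X$ has the chaotic representation property if and only if, almost surely, it never visits an outward zero of $f$.*

PROOF. Sufficiency is Theorem 1. For necessity, take the setting of Section 4.1 and suppose that $X$ has the CRP.

Then $N_n(v,\delta)\uparrow G_0(g_{v,\delta}^2)$. In Proposition 4.3, let $n\to\infty$ and then $\delta\to0$. By Lebesgue's differentiation theorem and the relation $du=f\,dx$,

$$G_0(dx)\le K\sqrt x\,dx\qquad\text{on }(0,x_1). \tag{23}$$

Let $g_\varepsilon$ be smooth, convex and zero on $(-\infty,\varepsilon]$. Choose it so that $g_\varepsilon''$ is supported in $[\varepsilon,2\varepsilon]$, is bounded by $C/\varepsilon$ and has integral $1$.

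On $(-x_0,x_0)$ the map $\varphi$ preserves signs, and $\varphi(x)\ge x$ for $x\ge0$. So on this interval, $Lg_\varepsilon$ vanishes outside $(0,2\varepsilon]$ and is bounded by $C/\varepsilon$. By (23),

$$G_0(Lg_\varepsilon)\le C\sqrt\varepsilon\longrightarrow0.$$

On the other hand, let $M_t=X_{t\wedge\tau}\mathbf 1_{\{T\le t\}}$. By (3),

$$G_0(Lg_\varepsilon)=\int_0^\infty e^{-t}E\,g_\varepsilon(M_t)\,dt\longrightarrow\int_0^\infty e^{-t}E\,M_t^+\,dt.$$

The martingale $M$ is centered, and $EM_t^2=E(t\wedge\tau-t\wedge T)>0$ for large $t$, since $P(T<\infty)>0$. The last limit is therefore strictly positive, which is a contradiction. $\square$

COROLLARY 4.4. *Under (A), all solutions of (1) with constant initial value have the CRP if and only if $\operatorname{sgn}f$ is nonincreasing.*

PROOF. A solution can be started at any zero of $f$. By Theorem 2, all solutions have the CRP if and only if every zero is inward. This is the case when $\operatorname{sgn}f$ is nonincreasing.

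Conversely, suppose that every zero is inward and that $f\not\equiv0$. Between two consecutive zeros, $f$ has constant sign, so one of the two would be outward. Hence $f$ has at most one zero, and at this zero it passes from positive to negative values. $\square$

REMARK. Analyticity was used only near the zeros. Proposition 3.2 needs no such regularity and allows whole intervals of zeros. For general smooth $f$ with flat zeros, the arguments above do not give a necessary and sufficient condition.
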